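# A short proof of the covariance bounds for functions of infinite variance stable random variables, with an application to central limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the bound of Pipiras, Taqqu and Abry on the covariance of functions of jointly symmetric stable random variables. The joint characteristic function is expanded in a power series, and each term is bounded by the Cauchy–Schwarz inequality. The resulting inequality covers functions that grow at infinity and functions with integrable singularities at the same time. It holds for every $\alpha\in(0,2)$, needs no monotonicity, and uses only one of the two original measures of dependence. A central limit theorem for square-integrable functions of stable moving averages follows.

*Keywords:* central limit theorem; covariance; dependence measures; maximal correlation; moving averages; stable distributions

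## 1. Introduction

Let $(\xi,\eta)$ be a symmetric $\alpha$-stable ($S\alpha S$) random vector with $0<\alpha<2$. Its components have no second moment, but for many functions $K$ and $L$, among them logarithms and small powers, the quantity

$$\operatorname{Cov}(K(\xi),L(\eta)) \tag{1.1}$$

makes sense. The main theorem of Pipiras, Taqqu and Abry [8, Theorem 2.4] bounds (1.1), for $\alpha>1$, by a constant times the sum of two measures of dependence, $[\xi,\eta]_1+[\xi,\eta]_2$. Their proof cuts $K$ and $L$ into central parts and tails and treats the resulting pairs by Fourier inversion. Most of the effort goes into singular integrals involving a mixed second derivative of the joint characteristic function.

The closest later work is that of Chang and Chen [2], who compute the maximal correlation of a bivariate Lévy process and of a bivariate stable vector. They use the Lévy–Itô decomposition, a martingale representation theorem and the norm of an operator attached to the Lévy measure. Their results imply a bound on (1.1) when $K(\xi)$ and $L(\eta)$ are square integrable, namely (2.5) below, and we do not claim that inequality as new. A maximal correlation bound does not give the whole theorem of [8], which admits singular functions such as $|x|^{-3/4}$. Stojanovic and Samorodnitsky [11] have also refined the estimates of [8], in a study of the functions $|x|^p$.

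We prove the whole theorem from one inequality, Theorem 2.2. Its proof is a computation with finite trigonometric sums followed by a routine approximation. It involves no stochastic calculus, no joint density and no derivative of a characteristic function. The point that takes care of singular functions is that the $n$th term of the expansion carries a factor $\rho^n$, where $\rho$ is the normalized version of $[\xi,\eta]_2$. When $\rho<1$, part of this decay can be spent on smoothing $K$ and $L$.

The ingredients are classical. The plan follows the proof of Gebelein's Gaussian inequality [3] by Hermite expansion. Our series is the Poisson Fock space expansion (see Last and Penrose [6]) written out for exponentials, although we need none of that theory. The positivity behind it goes back to Schoenberg [10].

Section 2 states the results. Section 3 expands the covariance, and Section 4 completes the proof of the main theorem. The last two sections are not needed for that proof: Section 5 recovers an intermediate estimate of [8], and Section 6 gives the central limit theorem. We do not revisit the multivariate and wavelet applications of [8].

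## 2. Results on covariance bounds

As in Samorodnitsky and Taqqu [9, Chapter 3], write $\xi=\int_S f\,dM$ and $\eta=\int_S g\,dM$. Here $M$ is an $S\alpha S$ random measure with $\sigma$-finite control measure $\mu$, and $f,g\in L^\alpha(S,\mu)$. Thus

$$Ee^{i(u\xi+v\eta)}=e^{-\|uf+vg\|_\alpha^\alpha},\qquad u,v\in\mathbb R. \tag{2.1}$$

We take the scale coefficients $\|\xi\|_\alpha=\|f\|_\alpha$ and $\|\eta\|_\alpha=\|g\|_\alpha$ to be positive, since otherwise (1.1) vanishes. The functions $K$ and $L$ are real and Borel.

**Definition 2.1.** The measures of dependence of [8] are

$$[\xi,\eta]_2=\int_S|fg|^{\alpha/2}d\mu,\qquad [\xi,\eta]_1^*=\int_S|f|^{\alpha-1}|g|\,d\mu,\qquad [\xi,\eta]_1=[\xi,\eta]_1^*+[\eta,\xi]_1^*,$$

the last two for $\alpha>1$. We also put

$$\rho=\rho(\xi,\eta)=\frac{[\xi,\eta]_2}{\|\xi\|_\alpha^{\alpha/2}\|\eta\|_\alpha^{\alpha/2}}\in[0,1].$$

The assumptions below keep the labels they have in [8].

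**(A1)** $\rho\le1-\varepsilon_1$ for some $\varepsilon_1>0$.

**(A2)** $\|uf+vg\|_\alpha^\alpha\ge\varepsilon_2(\|uf\|_\alpha^\alpha+\|vg\|_\alpha^\alpha)$ for some $\varepsilon_2>0$ and all $u,v$.

**(K1)** $|K(x)|\le c|x|^\beta$ for $|x|>x_0$, where $0<\beta<\alpha/2$ and $x_0>0$.

**(K2)** $K(x)/x$ is monotone on each of $(-\infty,-x_0)$ and $(x_0,\infty)$.

**(K3)** $K$ is integrable on $[-x_0,x_0]$.

The version of (K3) in [8] asks in addition that $K$ be bounded away from finitely many points. Theorem 2.4 of [8] assumes $\alpha>1$ and all five conditions, and its bound is $C([\xi,\eta]_1+[\xi,\eta]_2)$. It is therefore contained in the following statement.

**Theorem 2.1.** *Let $\alpha\in(0,2)$. Suppose that $(\xi,\eta)$ satisfies (A1) and that $K$ and $L$ satisfy (K1) and (K3). Then $K(\xi)$, $L(\eta)$ and their product are integrable, and*

$$|\operatorname{Cov}(K(\xi),L(\eta))|\le C[\xi,\eta]_2, \tag{2.2}$$

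*where $C$ depends only on $\alpha,\varepsilon_1,K,L,\|\xi\|_\alpha$ and $\|\eta\|_\alpha$.*

To state the underlying inequality, fix $\tau\in(0,1]$. Let $X$ and $Y$ be independent $S\alpha S$ variables with scale coefficients $\tau^{1/\alpha}$ and $(1-\tau)^{1/\alpha}$, so that $X+Y$ has scale coefficient 1. Define the seminorm

$$\|K\|_{(\tau)}=\Big(E\big[E\big(|K(X+Y)|\;\big|\;X\big)^2\big]\Big)^{1/2}. \tag{2.3}$$

**Theorem 2.2.** *Let $\alpha\in(0,2)$, $\|\xi\|_\alpha=\|\eta\|_\alpha=1$ and $\rho\le\tau$. If $\|K\|_{(\tau)}$ and $\|L\|_{(\tau)}$ are finite, then $K(\xi)$, $L(\eta)$ and their product are integrable, and*

$$|\operatorname{Cov}(K(\xi),L(\eta))|\le\frac{\rho}{\tau}\,\|K\|_{(\tau)}\|L\|_{(\tau)}. \tag{2.4}$$

Parts (ii) and (iii) of the next result contain Theorems 2.1 and 2.2 of [8]. We write $K_b(x)=K(x)1_{\{|x|>b\}}$.

**Corollary 2.1.** *Let $\alpha\in(0,2)$.*

*(i) If $K(\xi)$ and $L(\eta)$ are square integrable, then*

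$$|\operatorname{Cov}(K(\xi),L(\eta))|\le\rho\,\big(\operatorname{Var}K(\xi)\operatorname{Var}L(\eta)\big)^{1/2}. \tag{2.5}$$

*(ii) If (A1) holds and $K,L\in L^1(\mathbb R)$, then*

$$|\operatorname{Cov}(K(\xi),L(\eta))|\le C\|K\|_1\|L\|_1[\xi,\eta]_2,$$

*where $C$ depends only on $\alpha,\varepsilon_1,\|\xi\|_\alpha,\|\eta\|_\alpha$.*

*(iii) If $K$ and $L$ satisfy (K1) with $x_0=b\ge1$, then*

$$|\operatorname{Cov}(K_b(\xi),L_b(\eta))|\le Cb^{2\beta-\alpha}[\xi,\eta]_2,$$

*where $C$ depends only on $\alpha,\beta,c,\|\xi\|_\alpha,\|\eta\|_\alpha$.*

The remaining covariance bound of [8], its Theorem 2.3, serves there as a step towards the main theorem. We do not need that step, but we include it so that all four bounds are proved here.

**Proposition 2.1.** *Let $\alpha\in(1,2)$ and assume (A1). If $K$ satisfies (K1) and (K2) with $x_0=b\ge1$, and $L\in L^1(\mathbb R)$, then*

$$|\operatorname{Cov}(K_b(\xi),L(\eta))|\le Cb^{\beta-1}\log(b+1)\,\|L\|_1\big([\eta,\xi]_1^*+[\xi,\eta]_2\big),$$

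*where $C$ depends only on $\alpha,\beta,c,\varepsilon_1,\|\xi\|_\alpha,\|\eta\|_\alpha$.*

**Remark 2.1.** Assumption (A1) cannot be removed from Theorem 2.1. If $\xi=\eta$ and $K(x)=L(x)=|x|^{-1/2}$, the product $K(\xi)L(\eta)$ is not integrable. Assumption (A2), on the other hand, follows from (A1); see (5.1).

## 3. Measure of dependence

In this section $\|\xi\|_\alpha=\|\eta\|_\alpha=1$, so that $\rho=\int_S|fg|^{\alpha/2}d\mu$. Put

$$R(u,v)=|u|^\alpha+|v|^\alpha-|u-v|^\alpha,\qquad B(u,v)=\int_SR(uf(s),vg(s))\,\mu(ds).$$

Let $\nu(dr)=c_\alpha|r|^{-1-\alpha}dr$ on $\mathbb R$, with $c_\alpha$ chosen so that $\int(1-\cos ur)\,\nu(dr)=|u|^\alpha$. Then

$$R(u,v)=\int_{\mathbb R}(e^{iur}-1)\overline{(e^{ivr}-1)}\,\nu(dr). \tag{3.1}$$

Indeed, the imaginary part of the integrand is odd, and its real part is $(1-\cos ur)+(1-\cos vr)-(1-\cos(u-v)r)$.

Throughout the section, $K$ and $L$ are real-valued trigonometric polynomials,

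$$K(x)=\sum_jp_je^{iu_jx},\qquad L(y)=\sum_kq_ke^{iv_ky},$$

where the sums are finite and the frequencies are arbitrary real numbers. For a function $H$ on $\mathbb R^2$, write

$$\langle K,L\rangle_H=\sum_{j,k}p_j\bar q_k\,e^{-|u_j|^\alpha-|v_k|^\alpha}H(u_j,v_k).$$

Below, $B^n$ and $R^n$ denote pointwise powers.

**Lemma 3.1.** *With $X$ and $Y$ as in (2.3),*

$$\operatorname{Cov}(K(\xi),L(\eta))=\sum_{n\ge1}\frac{\langle K,L\rangle_{B^n}}{n!},\qquad \operatorname{Var}E\big(K(X+Y)\mid X\big)=\sum_{n\ge1}\frac{\tau^n\langle K,K\rangle_{R^n}}{n!}.$$

**Proof.** Since $B(u,v)=|u|^\alpha+|v|^\alpha-\|uf-vg\|_\alpha^\alpha$, relation (2.1) gives

$$Ee^{iu\xi-iv\eta}-Ee^{iu\xi}Ee^{-iv\eta}=e^{-|u|^\alpha-|v|^\alpha}\big(e^{B(u,v)}-1\big).$$

As $L=\bar L$, the covariance equals $\langle K,L\rangle_{e^B-1}$. Similarly,

$$E\big(K(X+Y)\mid X\big)=\sum_jp_je^{-(1-\tau)|u_j|^\alpha}e^{iu_jX}$$

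and

$$Ee^{i(u-v)X}-Ee^{iuX}Ee^{-ivX}=e^{-\tau|u|^\alpha-\tau|v|^\alpha}\big(e^{\tau R(u,v)}-1\big).$$

Hence the variance equals $\langle K,K\rangle_{e^{\tau R}-1}$. Expand the two exponentials. $\square$

**Lemma 3.2.** *For every $n\ge1$, we have $\langle K,K\rangle_{R^n}\ge0$ and*

$$|\langle K,L\rangle_{B^n}|\le\rho^n\,\langle K,K\rangle_{R^n}^{1/2}\,\langle L,L\rangle_{R^n}^{1/2}.$$

**Proof.** For $x\in\mathbb R^n$, define $K^x\in L^2(\mathbb R^n,\nu^{\otimes n})$ by

$$K^x(r)=\sum_jp_je^{-|u_j|^\alpha}\prod_{l=1}^n\big(e^{iu_jx_lr_l}-1\big),$$

and define $L^y$ in the same way. By (3.1), their inner product is

$$(K^x,L^y)=\sum_{j,k}p_j\bar q_k\,e^{-|u_j|^\alpha-|v_k|^\alpha}\prod_{l=1}^nR(u_jx_l,v_ky_l). \tag{3.2}$$

Take $L=K$ and $y=x$, and use $R(tu,tv)=|t|^\alpha R(u,v)$. This gives

$$(K^x,K^x)=|x_1\cdots x_n|^\alpha\,\langle K,K\rangle_{R^n},$$

which proves the first claim. The Cauchy–Schwarz inequality now yields

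$$|(K^x,L^y)|\le\langle K,K\rangle_{R^n}^{1/2}\,\langle L,L\rangle_{R^n}^{1/2}\prod_{l=1}^n|x_ly_l|^{\alpha/2}. \tag{3.3}$$

Put $x_l=f(s_l)$ and $y_l=g(s_l)$, and integrate with respect to $\mu(ds_1)\cdots\mu(ds_n)$. The integral of (3.2) is $\langle K,L\rangle_{B^n}$, and the integral of the product in (3.3) is $\rho^n$. $\square$

## 4. Proofs of the main results

**Proof of Theorem 2.2.** First let $K$ and $L$ be real trigonometric polynomials. Since $\rho^n\le(\rho/\tau)\tau^n$ for $n\ge1$, the two lemmas and the Cauchy–Schwarz inequality give

$$\begin{aligned}
|\operatorname{Cov}(K(\xi),L(\eta))|
&\le\frac\rho\tau\sum_{n\ge1}\frac{\tau^n}{n!}\langle K,K\rangle_{R^n}^{1/2}\langle L,L\rangle_{R^n}^{1/2}\\
&\le\frac\rho\tau\Big(\operatorname{Var}E\big(K(X+Y)\mid X\big)\,\operatorname{Var}E\big(L(X+Y)\mid X\big)\Big)^{1/2}\\
&\le\frac\rho\tau\|K\|_{(\tau)}\|L\|_{(\tau)}.
\end{aligned}$$

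Next, let $\gamma$ be the common law of $\xi$, $\eta$ and $X+Y$. Jensen's inequality gives

$$E|K(\xi)|\le\|K\|_{(\tau)}\le\|K\|_{L^2(\gamma)}. \tag{4.1}$$

Thus both sides of (2.4) are continuous on $L^2(\gamma)\times L^2(\gamma)$. The real trigonometric polynomials are dense in $L^2(\gamma)$: if $h$ is orthogonal to all of them, the finite signed measure $h\,d\gamma$ has zero Fourier transform, so $h=0$. Hence (2.4) holds for all $K,L\in L^2(\gamma)$, and in particular for bounded functions.

Finally, suppose only that the two seminorms are finite. Apply (2.4) to $|K|\wedge m$ and $|L|\wedge m$, use (4.1), and let $m\to\infty$. By monotone convergence,

$$E|K(\xi)L(\eta)|\le2\|K\|_{(\tau)}\|L\|_{(\tau)}<\infty.$$

Now apply (2.4) to $K1_{\{|K|\le m\}}$ and $L1_{\{|L|\le m\}}$. Truncation does not increase the seminorms, and dominated convergence finishes the proof. $\square$

**Proof of Theorem 2.1.** Replace $\xi$ by $\xi/\|\xi\|_\alpha$ and $K$ by $K(\|\xi\|_\alpha\,\cdot)$, and do the same for $\eta$ and $L$. This leaves $\rho$ unchanged, so we may assume that both scale coefficients equal 1.

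Take $\tau=1-\varepsilon_1/2$. Then $\rho\le\tau$ and $1/2\le\tau<1$. The density of $Y$ is bounded by $\kappa=(2\pi)^{-1}\int e^{-\varepsilon_1|u|^\alpha/2}du$, and therefore

$$\|h\|_{(\tau)}\le\sup_xE|h(x+Y)|\le\kappa\|h\|_1,\qquad h\in L^1(\mathbb R). \tag{4.2}$$

Use (4.2) for the part of $K$ on $[-x_0,x_0]$ and (4.1) for the rest:

$$\|K\|_{(\tau)}\le\kappa\int_{-x_0}^{x_0}|K(x)|\,dx+c\,\big(E|\xi|^{2\beta}\big)^{1/2}.$$

The right-hand side is finite by (K3) and because $2\beta<\alpha$. The same holds for $L$, and (2.2) follows from Theorem 2.2. $\square$

**Proof of Corollary 2.1.** Rescale as above. For (i), apply (2.4) with $\tau=1$ to $K-EK(\xi)$ and $L-EL(\eta)$. For (ii), combine (2.4) with (4.2), taking $\tau=1-\varepsilon_1/2$.

For (iii), work with the original variables. The stable tail bound $P(|\xi|>x)\le Cx^{-\alpha}$ (see [9, Property 1.2.15]) gives

$$EK_b(\xi)^2\le c^2E|\xi|^{2\beta}1_{\{|\xi|>b\}}\le Cb^{2\beta-\alpha}.$$

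The same bound holds for $L_b(\eta)$, and (i) applies. $\square$

## 5. An auxiliary bound

The argument in this section is a condensed form of the first-derivative argument of [8]. The scale coefficients are again arbitrary.

**Proof of Proposition 2.1.** Put

$$A=\|uf+vg\|_\alpha^\alpha,\qquad A_0=\|uf\|_\alpha^\alpha+\|vg\|_\alpha^\alpha,\qquad U=e^{-A}-e^{-A_0}.$$

By (3.1) and the Cauchy–Schwarz inequality, $|R(u,v)|\le2|uv|^{\alpha/2}$. Hence

$$|A-A_0|\le2|uv|^{\alpha/2}[\xi,\eta]_2\le\rho A_0,\qquad\text{so that}\qquad A\ge\varepsilon_1A_0. \tag{5.1}$$

It follows that $|U|\le2|uv|^{\alpha/2}[\xi,\eta]_2\,e^{-\varepsilon_1A_0}$.

The function $\psi(t)=\operatorname{sign}(t)|t|^{\alpha-1}$ satisfies $|\psi(t)-\psi(t')|\le2|t-t'|^{\alpha-1}$. Differentiating under the integral sign, we obtain

$$|\partial_uA-\partial_uA_0|=\alpha\Big|\int_S\big(\psi(uf+vg)-\psi(uf)\big)f\,d\mu\Big|\le2\alpha|v|^{\alpha-1}[\eta,\xi]_1^*.$$

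Let $\delta=[\eta,\xi]_1^*+[\xi,\eta]_2$. Since $\partial_uU=-(\partial_uA-\partial_uA_0)e^{-A}-U\,\partial_uA_0$, these estimates give

$$|\partial_uU|\le C\delta\,e^{-\varepsilon_1A_0/2}. \tag{5.2}$$

Let $\lambda$ be the law of $(\xi,\eta)$ minus the product of its marginals. As $\alpha>1$, the signed measure $x\,\lambda(dx,dy)$ is finite. Its Fourier transform is $-i\partial_uU$, which is integrable by (5.2). For $m>b$, set

$$h(x)=x^{-1}K(x)1_{\{b<|x|\le m\}},\qquad \hat h(u)=\int e^{-iux}h(x)\,dx.$$

Fourier inversion, Fubini's theorem and (5.2) yield

$$\begin{aligned}
|\operatorname{Cov}(\xi h(\xi),L(\eta))|
&=\frac1{4\pi^2}\Big|\iint\hat h(u)\hat L(v)\,\partial_uU(u,v)\,du\,dv\Big|\\
&\le C\delta\|L\|_1\int|\hat h(u)|\,e^{-\varepsilon_1\|uf\|_\alpha^\alpha/2}\,du.
\end{aligned} \tag{5.3}$$

Split the integral defining $\hat h$ at $|x|=T\ge b$. By (K1), the inner part is at most $C(T^\beta-b^\beta)$ in modulus. By (K1), (K2) and the second mean value theorem, the outer part is at most $CT^{\beta-1}/|u|$. The choice $T=\max(b,1/|u|)$ gives, uniformly in $m$,

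$$|\hat h(u)|\le C|u|^{-\beta}\quad(|u|<1/b),\qquad |\hat h(u)|\le Cb^{\beta-1}|u|^{-1}\quad(|u|\ge1/b).$$

The last integral in (5.3) is therefore at most $Cb^{\beta-1}\log(b+1)$. The product $K_b(\xi)L(\eta)$ is integrable by Theorem 2.2, (4.1) and (4.2), so we may let $m\to\infty$ by dominated convergence. $\square$

## 6. Application to central limit theorems

Let $M$ have Lebesgue control measure on $\mathbb R$, let $a\in L^\alpha(\mathbb R)$ be nonzero, and consider the moving average

$$\xi_n=\int_{\mathbb R}a(n-x)\,M(dx),\qquad n\in\mathbb Z.$$

**Theorem 6.1.** *Let $\alpha\in(0,2)$. If $EK(\xi_0)^2<\infty$ and*

$$\sum_{n\ge1}[\xi_0,\xi_n]_2<\infty, \tag{6.1}$$

*then the series $\sigma^2=\sum_{n\in\mathbb Z}\operatorname{Cov}(K(\xi_0),K(\xi_n))$ converges absolutely. Moreover, the sums $S_N=\sum_{n=1}^N(K(\xi_n)-EK(\xi_n))$ satisfy*

$$N^{-1}\operatorname{Var}S_N\to\sigma^2,\qquad N^{-1/2}S_N\xrightarrow{d}\mathcal N(0,\sigma^2).$$

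**Remark 6.1.** Put $w_j=(\int_{j-1}^j|a(x)|^\alpha dx)^{1/2}$. The Cauchy–Schwarz inequality gives $[\xi_0,\xi_n]_2\le\sum_jw_jw_{j+n}$, so (6.1) holds whenever $\sum_jw_j<\infty$. This is one of the hypotheses of [8, Theorem 6.1]. That theorem also assumes $\alpha>1$, a causal kernel, (K1)–(K3) and $\sum_n[\xi_0,\xi_n]_1<\infty$. Its formula for $\sigma^2$ presupposes $EK(\xi_0)^2<\infty$, and with this understanding it is contained in Theorem 6.1.

**Remark 6.2.** Bounded functions $K$ were treated by Hsing [4] and by Pipiras and Taqqu [7], whose results are not used here. For $K(x)=|x|^p$ with $0<p<\alpha/2$, the Gaussian limit under (6.1) is due to Stojanovic and Samorodnitsky [11]. The truncation of the kernel used below is a standard device; see [11] and Kong and Wang [5].

**Proof of Theorem 6.1.** The numbers $\rho_n=\rho(\xi_0,\xi_n)=\rho_{-n}$ are summable. The claims about the series and the variance thus follow from (2.5) and stationarity.

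For large $m$, let $a_m=c_m\,a1_{[-m,m]}$, with $c_m$ chosen so that $\|a_m\|_\alpha=\|a\|_\alpha$. Then $c_m\to1$, and we may assume that $c_m^\alpha\le2$. Define $\xi_n^m$ and $S_N^m$ using $a_m$ in place of $a$. The sequence $(\xi_n^m)_n$ is stationary and $2m$-dependent, and it has the same marginal law as $(\xi_n)_n$.

Put $D_n^m=K(\xi_n)-K(\xi_n^m)$. Since $|a_m|\le c_m|a|$, four applications of (2.5) give

$$|\operatorname{Cov}(D_0^m,D_n^m)|\le8\rho_n\operatorname{Var}K(\xi_0). \tag{6.2}$$

We also have $E(D_0^m)^2\to0$. For bounded continuous $K$, this holds because $\xi_0^m\to\xi_0$ in probability. It extends to general $K$ by approximation in $L^2$ of the common law of $\xi_0$ and $\xi_0^m$. Each covariance in (6.2) therefore tends to zero, and dominated convergence gives

$$\sup_NN^{-1}E(S_N-S_N^m)^2\le\delta_m:=\sum_{n\in\mathbb Z}|\operatorname{Cov}(D_0^m,D_n^m)|\longrightarrow0.$$

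We now use the central limit theorem for strictly stationary, finitely dependent sequences with finite variance [1, Theorem 6.4.2]. It states that $N^{-1/2}S_N^m\xrightarrow{d}\mathcal N(0,\sigma_m^2)$, where $\sigma_m^2=\lim_NN^{-1}\operatorname{Var}S_N^m$. (If $\sigma_m=0$, this is Chebyshev's inequality.) The last display implies that $|\sigma-\sigma_m|\le\delta_m^{1/2}$ and that

$$\limsup_{N\to\infty}\big|Ee^{i\theta N^{-1/2}S_N}-e^{-\theta^2\sigma_m^2/2}\big|\le|\theta|\,\delta_m^{1/2},\qquad\theta\in\mathbb R.$$

Letting $m\to\infty$ completes the proof. $\square$
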